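# On necessary and sufficient conditions for an explicit large deviation rate function for reversible jump Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupuis and Liu proved a large deviation principle for the empirical measure of a reversible Feller jump process. They assumed compactness, two-sided bounds on the jump intensity, transitivity, a density bound and full support, and they defined the rate function at singular measures by regularization. We give a closed formula at every measure and replace these five hypotheses by conditions that are necessary and sufficient for it. We also show that any rate function that does not depend on the initial state is a squared Hellinger distance, and on compact spaces we determine exactly when such a rate function exists. The results cover Gibbs samplers and parallel tempering. An example shows that reversibility, the Feller property and uniform ergodicity do not by themselves imply a large deviation principle.

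## 1. Introduction

Consider a jump Markov process $X(t)$ on a Polish space $S$. At $x$ it waits an exponential time of rate $q(x)$ and then moves according to $\alpha(x,dy)$. Put
$$r(x,dy)=q(x)\alpha(x,dy),\qquad \mathcal Lf=rf-qf,\qquad \eta_T=\frac1T\int_0^T\delta_{X(t)}\,dt .$$
Give the space $\mathcal P(S)$ of probability measures the weak topology, and let $R:\mathcal P(S)\to[0,\infty]$ be lower semicontinuous. The *weak large deviation principle* (LDP) holds at $x$ with rate function $R$ if
$$\liminf_{T\to\infty}\frac1T\log P_x(\eta_T\in O)\ge-\inf_OR,\tag{1.1}$$
$$\limsup_{T\to\infty}\frac1T\log P_x(\eta_T\in C)\le-\inf_CR\tag{1.2}$$
for all open $O$ and compact $C$. The LDP is *full* if (1.2) holds for all closed $C$ and $R$ has compact level sets.

Let $X$ be Feller and reversible under $\pi$, with Dirichlet form $\mathcal E$. Dupuis and Liu [8, Theorem 3.1] prove the full LDP under five further hypotheses:

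- $S$ is compact;
- $q$ lies between two positive constants;
- $\alpha$ satisfies the transitivity condition (2.1) below;
- some power of $\alpha$ has a uniformly bounded density with respect to $\pi$;
- $\pi$ has full support.

Their rate function $I$ is the lower semicontinuous regularization of $\theta\pi\mapsto\mathcal E(\sqrt\theta)$.

The cost of holding the process at $x$ is $q(x)$ per unit time. This suggests that the rate of $\eta=\theta\pi+\eta_s$, with $\eta_s\perp\pi$, should be
$$J(\eta)=\mathcal E(\sqrt\theta)+\int q\,d\eta_s.\tag{1.3}$$
A simple example shows that this is not always so. On $[0,1]^2$, resample each coordinate uniformly at rate one, and let $\eta=\delta_0\otimes\mathrm{Leb}$. Then $J(\eta)=2$. However, the process can produce $\eta$ at cost $1$ by freezing only its first coordinate. This process does not satisfy (2.1).

Our aim is to determine when the LDP holds and what its rate function is. We prove the following.

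1. Formula (1.3), restricted to the measures attainable from the initial state, governs a full LDP at every state if and only if two conditions hold. One is exponential tightness. The other is that jumping from a compact $\pi$-null set with positive frequency is superexponentially unlikely.
2. Every rate function common to all initial states equals half the squared Hellinger distance between $\eta(dx)r(x,dy)$ and its transpose.
3. On a compact space, such a rate function exists if and only if the potentials that have a continuous positive eigenfunction are dense in $C(S)$.
4. The Hellinger formula holds for a large class of Metropolis processes with singular kernels.
5. Some hypothesis is needed, even for uniformly ergodic processes on compact spaces.

The classical theory is due to Donsker and Varadhan [7]. For symmetric processes, bounds in terms of the Dirichlet form are known in great generality for absolutely continuous initial laws or outside an exceptional set of states [6, 10, 12, 17]. Those results give no formula for the regularization $I$, and Theorem 3.5 shows that the exceptional set cannot be removed in general.

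The closest work after [8] is that of Basile and Bertini [1]. They obtain the singular term of (1.3) for the empirical measure and flow. They allow nonreversible processes and absorbing states, but require a compact space and a positive continuous jump density. Countable spaces are treated in [2], and discrete time Metropolis–Hastings chains in [15]. Rate functions restricted to admissible measures occur for reducible chains in [4]. Hellinger expressions for the Fisher information are used in the theory of gradient flows; see, for example, [11].

Section 2 lists the assumptions and Section 3 states the results. Upper bounds are proved in Section 4 and lower bounds in Section 5. Section 6 completes the proofs of the first four theorems, and Section 7 contains examples. Three technical lemmas are proved in the Appendix.

## 2. Assumptions

The first two conditions are assumed throughout.

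**Condition 2.1.** The function $q:S\to(0,\infty)$ is continuous, $x\mapsto\alpha(x,\cdot)$ is weakly continuous, and the process does not explode from any state.

**Condition 2.2.** There is $\pi\in\mathcal P(S)$ such that $\pi(dx)r(x,dy)$ is symmetric. It is ergodic: if $\int_Br(x,B^c)\,\pi(dx)=0$, then $\pi(B)\in\{0,1\}$.

The next three conditions are assumed only where stated. Let $N_T(K)$ be the number of jumps made from points of $K$ during $[0,T]$, including jumps that return to the same point.

**Condition (N).** For every $x$, every compact $K$ with $\pi(K)=0$ and every $\varepsilon>0$,
$$\lim_{T\to\infty}\frac1T\log P_x\big(N_T(K)\ge\varepsilon T\big)=-\infty .$$

**Condition (T).** For every $x$ and $M<\infty$, there is a compact $C\subset\mathcal P(S)$ with $P_x(\eta_T\notin C)\le e^{-MT}$ for all large $T$.

**Condition (Irr).** From every state, each set of positive $\pi$-measure is reached with positive probability.

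Condition (T) is automatic when $S$ is compact.

**Remark 2.3.** The transitivity condition of [8] asks for integers $l_0,n_0$ such that
$$\sum_{i\ge l_0}2^{-i}\alpha^{(i)}(x,\cdot)\ll\sum_{j\ge n_0}2^{-j}\alpha^{(j)}(\zeta,\cdot)\qquad\text{for all }x,\zeta.\tag{2.1}$$
It implies both (N) and (Irr). To see this, note that $q\pi$ is invariant under $\alpha$. If $\pi(B)=0$, the right side of (2.1) vanishes on $B$ for almost every $\zeta$, so $N_T(B)\le l_0$ almost surely from every $x$. If $\pi(B)>0$, the left side is positive on $B$ for some $x$, so every $\zeta$ can reach $B$.

## 3. Large deviation principles

### 3.1. Definition of the rate functions

Write $\eta(V)=\int V\,d\eta$ and
$$\mathcal E(f,g)=\frac12\iint(f(x)-f(y))(g(x)-g(y))\,\pi(dx)r(x,dy),\qquad\mathcal E(f)=\mathcal E(f,f).$$
As in [8], let $I$ be the lower semicontinuous envelope of the function that equals $\mathcal E(\sqrt\theta)$ at $\theta\pi\in\mathcal P(S)$ and $\infty$ at all other measures. It is convex. Define $J$ by (1.3).

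The Donsker–Varadhan functional is
$$D(\eta)=\sup_{u\in\mathcal U}\eta(V_u),\qquad V_u=-\frac{\mathcal Lu}{u},\qquad\mathcal U=\{u\in C_b(S):\inf u>0,\ \mathcal Lu\text{ bounded}\}.$$

Given $\eta$, let $\rho$ be a symmetric $\sigma$-finite measure on $S^2$ dominating $\eta\otimes r=\eta(dx)r(x,dy)$. Let $a$ be the density of $\eta\otimes r$, and put $a^*(x,y)=a(y,x)$. Define
$$H(\eta)=\frac12\int\big(\sqrt a-\sqrt{a^*}\big)^2\,d\rho .\tag{3.1}$$
This does not depend on $\rho$. We write $H_r$ when the kernel must be displayed.

A *path from $x$* is a finite sequence $x=x_0,\dots,x_n$ with $x_{i+1}\in\operatorname{supp}\alpha(x_i,\cdot)$. Let $\mathcal A_x$ be the closure of the set of probability measures carried by some path from $x$. Put $J_x=J$ on $\mathcal A_x$ and $J_x=\infty$ elsewhere.

### 3.2. Statement of the results

**Theorem 3.1.**

(a) *The full LDP with rate function $J_x$ holds at every $x$ if and only if* (N) *and* (T) *hold.*

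(b) *Under* (N) *and* (Irr), *the weak LDP with rate function $J_x$ holds at every $x$.*

*Under either pair of conditions, $D=H=J$. If in addition $\pi$ has full support, then $J_x=J=I$ for every $x$.*

By Remark 2.3, this contains the theorem of [8] and evaluates its rate function at every measure. The next result identifies the rate function without (N).

**Theorem 3.2.** *If the weak LDP holds at every $x$ with one rate function $R$, then*
$$R=H=D=I.$$
*Under* (Irr), *such an $R$ exists if and only if $D=I$.*

Since $H(\delta_x)\le q(x)$, a common rate function can have compact level sets with $q$ bounded only when $S$ is compact. This is why we also state weak LDPs.

**Theorem 3.3.** *For compact $S$, the following are equivalent.*

(a) *The LDP holds at every $x$ with a rate function independent of $x$.*

(b) *The LDP with rate function $H$ holds uniformly, that is, with $\inf_xP_x$ in* (1.1) *and $\sup_xP_x$ in* (1.2).

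(c) *The set $\{V_u+c:u\in\mathcal U,\ c\in\mathbb R\}$ is dense in $C(S)$.*

For the next theorem, fix a metric $d$ generating the topology, and a measure $m$ that has full support and is finite on bounded sets. Call $k$ a *proposal* if $m\otimes k$ is symmetric and $k(x,\cdot)$ is the law of $g(x)$, where $g$ is a jointly measurable random $1$-Lipschitz map of $S$.

**Theorem 3.4.** *Suppose that $\pi=wm$, with $w$ positive and continuous, and that*
$$r=\sum_{i=1}^pr_i,\qquad r_i(x,dy)=c_i(x,y)k_i(x,dy).$$
*Here the $k_i$ are proposals, and the $c_i\ge0$ are bounded and continuous with $w(x)c_i(x,y)=w(y)c_i(y,x)$. Then*
$$D=I=H=\sum_iH_{r_i}.$$
*Under* (Irr), *the weak LDP with this rate function holds at every $x$. If $S$ is also compact, the LDP is full and uniform.*

**Theorem 3.5.** *There is a process satisfying Conditions 2.1 and 2.2, with $S$ compact, $\pi$ of full support, $2\le q\le3$ and $r(x,\cdot)\ge\pi$ for all $x$, such that $H\ne I$ and at some state no LDP holds.*

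### 3.3. Tools

For Borel $V$ bounded above, let $P_t^Vf(x)=E_x[f(X(t))e^{t\eta_t(V)}]$. Put $S_n=\{q<n\}$. We use three standard facts.

**(P1)** Let $V,b$ be bounded Borel functions, and let $u$ be finite and Borel with $\inf u>0$. If $e^{b}\,ru\le(q-V)u$, then $u(X(t))\exp\{t\eta_t(V)+\int b\,dN_t\}$ is a supermartingale. Hence
$$E_x\exp\Big\{T\eta_T(V)+\int b\,dN_T\Big\}\le\frac{u(x)}{\inf u}.$$

**(P2)** For $u\in\mathcal U$, the process $u(X(T))\,u(x)^{-1}e^{T\eta_T(V_u)}$ is a martingale. It is the density on $[0,T]$ of the law $P_x^u$ of the nonexplosive jump process with kernel $u(y)r(x,dy)/u(x)$. Call $u$ *normalized* if $\pi(u^2)=1$. The transformed process is then reversible and ergodic under $u^2\pi$.

**(P3)** If (1.2) holds for all closed subsets of a closed set $C$, and $F$ is bounded and upper semicontinuous, then
$$\limsup_{T\to\infty}\frac1T\log E_x\big[e^{TF(\eta_T)};\eta_T\in C\big]\le\sup_C(F-R).$$
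This follows by slicing with the sets $C\cap\{F\ge c\}$. It is uniform in $x$ when (1.2) is.

The following lemmas are proved in the Appendix.

**Lemma 3.6.** *For $V,f\in C_b(S)$, the function $P_t^Vf$ is continuous. Moreover, $z_t=P_t^V1$ belongs to $\mathcal U$, and $\partial_t\log z_t=V-V_{z_t}$.*

**Lemma 3.7.** *For any weakly continuous finite kernel $k$, the function $H_k$ is convex and lower semicontinuous. Moreover, $D\le H\le I$ and $H\le J$.*

**Lemma 3.8.** *For $u\in\mathcal U$ we have $\mathcal E(u)=\pi(V_uu^2)$, and for $f\in L^2(\pi)$,*
$$\mathcal E(f)-\pi(V_uf^2)\ge\frac12\iint u(x)u(y)\Big(\frac fu(x)-\frac fu(y)\Big)^2\pi(dx)r(x,dy).\tag{3.2}$$
*For each $\theta\pi\in\mathcal P(S)$ there are normalized $u_j\in\mathcal U$ with $u_j^2\pi\to\theta\pi$ and $\limsup_j\mathcal E(u_j)\le\mathcal E(\sqrt\theta)$.*

## 4. Proof of the upper bounds

### 4.1. The functional $D$

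By (P1), $E_xe^{T\eta_T(V_u)}\le\sup u/\inf u$ for $u\in\mathcal U$. Chebyshev's inequality and a finite covering give the Donsker–Varadhan bound
$$\limsup_{T\to\infty}\frac1T\log\sup_xP_x(\eta_T\in C)\le-\inf_CD,\qquad C\text{ compact}.\tag{4.1}$$
The next lemma bounds $D$ from below. The differentiation in its proof comes from [7]; see also [12, Lemma 2.15].

**Lemma 4.1.** *Let $V:S\to[-\infty,\infty)$ be Borel and bounded above. If $\limsup_TT^{-1}\log P_T^V1(x)\le0$ for every $x$, then $\eta(V)\le D(\eta)$ for every $\eta$. In particular, this holds if $V$ is bounded and $\mathcal Lu+Vu\le0$ for some finite Borel $u$ with $\inf u>0$.*

*Proof.* Assume $D(\eta)<\infty$. For $V\in C_b(S)$, integrate the identity in Lemma 3.6 to get
$$\frac1T\int\log P_T^V1\,d\eta\ge\eta(V)-D(\eta).$$
This inequality is preserved under bounded pointwise limits of $V$, so it holds for every bounded Borel $V$. Decreasing limits extend it to all $V$ that are bounded above. Now let $T\to\infty$ and use Fatou's lemma. The last assertion follows from (P1). ∎

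For bounded Borel $V$, put
$$\Lambda(V)=\sup\{\pi(Vf^2)-\mathcal E(f):\pi(f^2)=1\}.$$
The Feynman–Kac semigroup killed on leaving $S_n$ has a bounded self-adjoint generator on $L^2(S_n,\pi)$, with quadratic form $\pi(Vf^2)-\mathcal E(f)$. Letting $n\to\infty$, we obtain
$$\pi(P_T^V1)\le e^{T\Lambda(V)}.\tag{4.2}$$
Convex duality gives
$$I(\eta)=\sup_{V\in C_b(S)}\{\eta(V)-\Lambda(V)\}.\tag{4.3}$$
Similarly, $\theta\mapsto\mathcal E(\sqrt\theta)$ is convex, positively homogeneous and, by Fatou's lemma, lower semicontinuous on $L^1_+(\pi)$. Hence
$$\mathcal E(\sqrt\theta)=\sup\{\pi(V\theta):V\text{ bounded Borel},\ \Lambda(V)<0\}.\tag{4.4}$$

### 4.2. Evaluation of $D$ under Condition (N)

**Lemma 4.2.** *Under* (N), *$D=H=J$.*

*Proof.* By Lemma 3.7, it suffices to show that $D(\eta)\ge J(\eta)$ for $\eta=\theta\pi+\eta_s$. We construct a test function for each part of $\eta$ and then join the two.

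*The singular part.* Fix a compact null set $K$ and $\lambda,\varepsilon>0$. By (P1) with $u=1$, we have $E_xe^{2\lambda N_T(K)}\le e^{cT}$ for some $c$. The Cauchy–Schwarz inequality gives, for every $\delta>0$,
$$E_xe^{\lambda N_T(K)}\le e^{\lambda\delta T}+e^{cT/2}P_x(N_T(K)\ge\delta T)^{1/2}.$$
By (N), the function
$$u_2(x)=\int_0^\infty e^{-\varepsilon t}E_xe^{\lambda N_t(K)}\,dt\ \ge\ 1/\varepsilon$$
is therefore finite everywhere. Conditioning on the first jump gives $(q+\varepsilon)u_2=1+e^{\lambda1_K}ru_2$. Thus
$$\mathcal Lu_2+V_2u_2\le0,\qquad V_2=(1-e^{-\lambda})q1_K-\varepsilon .$$

*The absolutely continuous part.* Fix a bounded Borel $V_1$ with $\Lambda(V_1)<0$, and put $u_1=\int_0^\infty P_t^{V_1}1\,dt$. This function is bounded away from zero, and it is integrable by (4.2). Wherever it is finite, conditioning on the first jump gives $\mathcal Lu_1+V_1u_1=-1$.

*Joining.* Choose a Borel set $F_0$ with $\pi(F_0)=1$ and $\eta_s(F_0)=0$, on which $u_1$ is finite. Put $F_{j+1}=\{x\in F_j:r(x,F_j^c)=0\}$ and $F=\bigcap_jF_j$. Then $\pi(F)=1$ by reversibility, and $r(x,F^c)=0$ for $x\in F$. Define
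$$(u,V)=\begin{cases}\big((u_1\wedge n)/(n\varepsilon),\ V_11_{\{u_1\le n\}}\big)&\text{on }F,\\ (u_2,\ V_2)&\text{on }F^c.\end{cases}$$
We have $\mathcal Lu+Vu\le0$ on $F$, because $F$ is absorbing. The same inequality holds on $F^c$, because $u\le u_2$ everywhere. Lemma 4.1 yields
$$D(\eta)\ge\int_{\{u_1\le n\}}V_1\theta\,d\pi+(1-e^{-\lambda})\int_Kq\,d\eta_s-\varepsilon .$$
Let $n,\lambda\to\infty$ and $\varepsilon\to0$. Then optimize over $V_1$ using (4.4), and over $K$ using the inner regularity of $\eta_s$. ∎

In particular, $J_x$ is lower semicontinuous under (N). Since $\eta_T\in\mathcal A_x$ holds $P_x$-almost surely, (4.1) gives the upper bound with $J_x$ on compact sets.

## 5. Proof of the lower bounds

Define the lower semicontinuous function
$$R_x(\eta)=-\inf_{O\ni\eta}\ \liminf_{T\to\infty}\frac1T\log P_x(\eta_T\in O),$$
where $O$ ranges over open sets. Then (1.1) is equivalent to $R_x\le R$. We use the transformation (P2), as in [7, 10]. The main point of the next lemma is that (N) and (T) can replace irreducibility.

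**Lemma 5.1.** *Assume* (Irr), *or assume* (N) *and* (T). *Then $R_x(u^2\pi)\le\mathcal E(u)$ for every $x$ and every normalized $u\in\mathcal U$. Consequently $R_x\le I$.*

*Proof.* By (P2),
$$P_x(\eta_T\in O)\ge\frac{\inf u}{\sup u}\,\exp\Big\{-T\sup_{\mu\in O}\mu(V_u)\Big\}\,P_x^u(\eta_T\in O).\tag{5.1}$$
In view of Lemma 3.8, it suffices to show that $\liminf_TP_x^u(\eta_T\in O)>0$ for each open $O\ni u^2\pi$.

Assume (Irr). By the ergodic theorem, $\eta_T\to u^2\pi$ holds $P_y^u$-almost surely for all $y$ in a set of full $\pi$-measure. This set is reached with positive $P_x^u$-probability, which proves the claim.

Now assume (N) and (T). For $\mu=\theta\pi+\mu_s$,
$$J(\mu)-\mu(V_u)=\big[\mathcal E(\sqrt\theta)-\pi(V_u\theta)\big]+\int\frac{ru}{u}\,d\mu_s .$$
By (3.2), ergodicity and $q>0$, this is strictly positive unless $\mu=u^2\pi$. It is also lower semicontinuous in $\mu$, by Lemma 4.2.

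Choose $C$ as in (T) with $M=\|V_u\|_\infty+1$. Then $P_x^u(\eta_T\notin C)\to0$ by (P2). On the compact set $C\setminus O$, the function $J(\mu)-\mu(V_u)$ is bounded away from zero. Hence (4.1), (P2) and (P3) show that $P_x^u(\eta_T\in C\setminus O)\to0$. Thus $P_x^u(\eta_T\in O)\to1$. ∎

**Lemma 5.2.** *Under either hypothesis of Lemma 5.1, $R_x\le J_x$.*

*Proof.* First let
$$\eta=\sum_{i=0}^nb_i\delta_{x_i}+b\,u^2\pi\in\mathcal P(S),\tag{5.2}$$
where $(x_i)$ is a path from $x$, $b_i\ge0$, $b>0$ and $u$ is normalized. We claim that
$$R_x(\eta)\le\sum_ib_iq(x_i)+b\,\mathcal E(u).\tag{5.3}$$

Fix an open $O\ni\eta$ and $\varepsilon>0$. Choose small open balls $B_i\ni x_i$ on which $q(x_i)/2\le q\le q(x_i)+\varepsilon$, and a small open $O'\ni u^2\pi$. Let $Y_i$ be the jump chain. We require three events.

First, $Y_i\in B_i$ for all $i\le n$. This has positive probability. Indeed, the functions $h_n=1_{B_n}$ and $h_i=1_{B_i}\,\alpha h_{i+1}$ are lower semicontinuous, and $h_i(x_i)>0$ by backward induction.

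Second, the holding time at $Y_i$ lies in $[b_iT,b_iT+1]$ for all $i\le n$. Given the jump chain, on the first event, this has probability at least
$$c\,\exp\Big\{-T\Big(\sum_ib_iq(x_i)+\varepsilon\Big)\Big\}$$
for a constant $c>0$.

Third, the process restarted at $Y_{n+1}$ has empirical measure in $O'$ at time $bT$. The law $\kappa$ of $Y_{n+1}$ restricted to the first event is a nonzero measure independent of $T$. Lemma 5.1 and Fatou's lemma give, for large $T$,
$$\int P_y(\eta_{bT}\in O')\,\kappa(dy)\ge e^{-T(b\mathcal E(u)+\varepsilon)}.$$

The total duration lies in $[T,T+n+1]$. If the $B_i$ and $O'$ are small enough, the three events therefore force $\eta_T\in O$ for large $T$. This proves (5.3).

Now let $\eta=\theta\pi+\eta_s\in\mathcal A_x$ with $J(\eta)<\infty$. Take probability measures $\mu_j\to\eta$ carried by paths from $x$, and a $\pi$-null set $Z$ carrying $\eta_s$. If $\chi:S\to[0,1)$ is continuous and vanishes outside $S_n$, then $\chi\mu_j\to\chi\eta$ and $\mu_j(q\chi)\to\eta(q\chi)$. Such functions $\chi$ approximate $1_{Z\cap S_n}$ in $L^1(\eta)$.

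A diagonal choice thus gives measures $\nu_j$ of mass less than one, carried by paths from $x$, with $\nu_j\to\eta_s$ and $\nu_j(q)\to\eta_s(q)$. Choose $u_j$ by applying Lemma 3.8 to $\theta/\pi(\theta)$, or take $u_j=1$ if $\pi(\theta)=0$. The measures $\nu_j+(1-\nu_j(S))u_j^2\pi$ have the form (5.2) and converge to $\eta$. By (5.3) and lower semicontinuity, $R_x(\eta)\le J(\eta)$. ∎

## 6. Proof of the theorems

### 6.1. Proof of Theorem 3.2

We need a device for producing compact sets. Given $\eta$ and $\varepsilon>0$, choose increasing compact sets $K_j$ with $\eta(K_j^c)\le\varepsilon2^{-j}$, and put $W=\sum_{j\ge1}1_{K_j^c}$. Then $\eta(W)\le\varepsilon$, and each set $\{\mu:\mu(W)\le c\}$ is compact. Call $W$ a *penalty* for $(\eta,\varepsilon)$.

Suppose that the weak LDP holds at every state with rate function $R$.

*Step 1: $R\ge I$.* Let $V\in C_b(S)$. By (4.2) and Fatou's lemma, $\liminf_TT^{-1}\log P_T^V1(x)\le\Lambda(V)$ for almost every $x$. The lower bound at such a point gives $\eta(V)-R(\eta)\le\Lambda(V)$ for all $\eta$. Now use (4.3).

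*Step 2: $R\le I$.* Let $u$ be normalized, let $W$ be a penalty for $(u^2\pi,1/2)$, and let $O$ be a closed neighborhood of $u^2\pi$. Put $C=O\cap\{\mu:\mu(W)\le1\}$. By the ergodic theorem, $P_x^u(\eta_T\in C)\to1$ for almost every $x$. Applying (5.1) and (1.2) to $C$ at such a point gives $\inf_OR\le\sup_{\mu\in O}\mu(V_u)$. Shrinking $O$ gives $R(u^2\pi)\le\mathcal E(u)$. Lemma 3.8 then gives $R\le I$.

*Step 3: $I\le D$.* Let $V\in C_b(S)$ with $\Lambda(V)=0$, and let $W$ be a penalty for $(\eta,\varepsilon)$. Then
$$P_T^{V-W}1(x)\le1+E_x\big[e^{T\eta_T(V)};\ \eta_T(W)\le\|V\|_\infty\big].$$
Since $\mu(V)\le I(\mu)=R(\mu)$ for all $\mu$, (P3) shows that the right side grows subexponentially for every $x$. Lemma 4.1 gives $\eta(V)-\varepsilon\le D(\eta)$. By (4.3), $I\le D$.

Together with Lemma 3.7, these steps give $R=I=D=H$. Conversely, if (Irr) holds and $D=I$, the weak LDP follows from (4.1) and Lemma 5.1. ∎

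### 6.2. Proof of Theorem 3.1

Under either pair of conditions, Section 4.2 and Lemma 5.2 give the weak LDP with rate function $J_x$, and $D=H=J$. A weak LDP together with exponential tightness is a full LDP [5, Lemma 1.2.18].

By Lemma 5.1, $\mathcal A_x$ contains $u^2\pi$ for every normalized $u$. If $\pi$ has full support, these measures are dense by Lemma 3.8. Then $J_x=J$, and $J=I$ by Theorem 3.2.

It remains to prove necessity in (a). A sequence of laws on a Polish space that satisfies a full LDP is exponentially tight [5, Exercise 4.1.10]. This gives (T) for integer $T$. The bound $\eta_T\le2\eta_{\lceil T\rceil}$, valid for $T\ge1$, and Prohorov's theorem extend it to real $T$.

Let $K$ be a compact null set, and put $V=q1_K$. The function $\mu\mapsto\mu(V)$ is bounded, upper semicontinuous and at most $J_x$. By (P3), $P_T^V1(x)$ grows subexponentially for every $x$. Fix $\lambda>0$ and put $\delta=e^{-\lambda}$. Then
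$$u=\int_0^\infty e^{-\delta t}P_t^V1\,dt$$
is finite and bounded away from zero, and $ru\le(q-V+\delta)u$. In particular $ru\le\delta u$ on $K$, so
$$e^{\lambda1_K}ru\le(q+1)u\qquad\text{on }S.$$
By (P1), $E_xe^{\lambda N_T(K)}\le e^Tu(x)/\inf u$. Therefore
$$\limsup_{T\to\infty}\frac1T\log P_x(N_T(K)\ge\varepsilon T)\le1-\lambda\varepsilon .$$
Letting $\lambda\to\infty$ proves (N). ∎

### 6.3. Proof of Theorem 3.3

Approximate eigenfunctions are used as sufficient conditions for large deviations in [9], and differentiability on a dense set of potentials is used in [14]. Clearly (b) implies (a).

*(a) implies (c).* Fix $V\in C(S)$, and subtract a constant so that $\Lambda(V)=0$. Let $z_t=P_t^V1$. By Theorem 3.2 and Varadhan's lemma, $t^{-1}\log z_t\to0$ pointwise. We first show that this convergence is uniform.

The uniform upper estimate follows from (4.1) and (P3). For the lower estimate, fix $\varepsilon>0$. The continuous functions $\int_0^se^{\varepsilon t}z_t\,dt$ increase to $\infty$ with $s$. By compactness, for some $s$ this integral exceeds $1/\varepsilon$ everywhere. Put
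$$\varphi(t)=\int_t^se^{-\varepsilon t'}dt',\qquad v=\int_0^s\varphi(t)e^{2\varepsilon t}z_t\,dt .$$
Integration by parts gives
$$(\mathcal L+V+2\varepsilon)v=-\varphi(0)+\int_0^se^{\varepsilon t}z_t\,dt\ge0 .$$
Hence $P_t^Vv\ge e^{-2\varepsilon t}v$, and so $z_t\ge e^{-2\varepsilon t}\inf v/\sup v$. This proves uniform convergence.

Now take $c\ge\sup(q-V)$. The operator $\mathcal L+V+c$ preserves positivity, so
$$F_x(t)=ct+\log z_t(x)=\log\sum_{n\ge0}\frac{t^n}{n!}(\mathcal L+V+c)^n1(x)$$
is a convex function of $\log t$. For $h>0$, it follows that
$$\frac{F_x(t)-F_x(te^{-h})}{ht}\le F_x'(t)\le\frac{F_x(te^h)-F_x(t)}{ht}.$$
Since $F_x(t)/t\to c$ uniformly, letting $t\to\infty$ and then $h\to0$ shows that $F_x'(t)\to c$ uniformly. By Lemma 3.6, $V_{z_t}\to V$ in $C(S)$.

*(c) implies (b).* If $V=V_u+c$, then $T^{-1}\log P_T^V1\to c$ uniformly, by (P2). By density, $T^{-1}\log P_T^V1$ converges uniformly to a constant $\Lambda_0(V)$ for every $V\in C(S)$. The function $\Lambda_0$ is convex and $1$-Lipschitz. Again by density, its Legendre transform is $D$.

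Define $\underline R$ in the same way as $R_x$, but with $\inf_xP_x$ in place of $P_x$. It is nonnegative and lower semicontinuous. It is also convex, because the Markov property gives
$$\inf_xP_x(\eta_T\in O)\ge\inf_xP_x(\eta_{tT}\in O_1)\,\inf_xP_x(\eta_{(1-t)T}\in O_2)$$
whenever $tO_1+(1-t)O_2\subset O$.

By Mazur's theorem, a continuous convex function on a separable Banach space is Gâteaux differentiable on a dense set [16, Theorem 1.20]. Let $V$ be such a point for $\Lambda_0$. The derivative $\mu_V$ is a probability measure, since $\Lambda_0$ is monotone and $\Lambda_0(V+c)=\Lambda_0(V)+c$.

Let $Q_{x,T}$ be the probability measure proportional to $e^{T\eta_T(V)}P_x$. For $g\in C(S)$, $\varepsilon>0$ and small $s>0$, Chebyshev's inequality gives
$$\limsup_{T\to\infty}\frac1T\log\sup_xQ_{x,T}\big(\eta_T(g)\ge\mu_V(g)+\varepsilon\big)\le\Lambda_0(V+sg)-\Lambda_0(V)-s\mu_V(g)-s\varepsilon<0 .$$
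Thus $\eta_T\to\mu_V$ in $Q_{x,T}$-probability, uniformly in $x$. Undoing the change of measure gives
$$\underline R(\mu_V)\le\mu_V(V)-\Lambda_0(V).$$
Hence the Legendre transform of $\underline R$ dominates $\Lambda_0$ on a dense set, and therefore everywhere. By duality, $\underline R\le D$. Together with (4.1), this is the uniform LDP with rate function $D$. Finally, $D=H$ by Theorem 3.2. ∎

### 6.4. Proof of Theorem 3.4

Put $s_i(x,y)=\sqrt{c_i(x,y)c_i(y,x)}$, so that $c_i=s_i\sqrt{w(y)/w(x)}$. Let $G_i(\eta)$ be the measure $\sqrt{aa^*}\,\rho$ formed as in (3.1) from $\eta\otimes k_i$. Define
$$\Gamma(\eta)=\sum_iG_i(\eta)(S^2),\qquad\widetilde H(\eta)=\sum_iH_{r_i}(\eta)=\eta(q)-\sum_i\int s_i\,dG_i(\eta).$$
Then $\widetilde H(\theta\pi)=\mathcal E(\sqrt\theta)$. By Lemma 3.7 and Theorems 3.2 and 3.3, it suffices to prove $I\le\widetilde H\le D$.

For bounded continuous symmetric $\sigma\ge0$, Lemma 3.7 shows that
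$$\eta\longmapsto\int\sigma\,dG_i(\eta)=\int\sigma\,d(\eta\otimes k_i)-H_{\sigma k_i}(\eta)\tag{6.1}$$
is concave and upper semicontinuous. Let $\Gamma_0$ be the upper semicontinuous envelope of the restriction of $\Gamma$ to the dense convex set $\{\mu\ll m\}$. It is concave, and $0\le\Gamma_0\le\Gamma\le p$.

*Step 1.* With $k=\sum_ik_i$, we show that
$$\inf_u\int\frac{ku}{u}\,d\eta\le\Gamma_0(\eta),\tag{6.2}$$
where $u$ ranges over all Borel functions $S\to(0,\infty)$.

Bounded Lipschitz functions generate the weak topology. Given $\varepsilon>0$, the Hahn–Banach theorem therefore provides a bounded Lipschitz $h$ with $\mu(h)\ge\Gamma_0(\mu)$ for all $\mu$, and $\eta(h)\le\Gamma_0(\eta)+\varepsilon$. In particular, $h\ge0$ and
$$\Big|\int f\,kf\,dm\Big|\le\int hf^2\,dm,\qquad f\in L^2(m).$$
So $Q=(h+\varepsilon)^{-1}k$ is self-adjoint on $L^2((h+\varepsilon)m)$, with norm less than one.

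Choose a positive Borel $\psi\in L^2(m)$ that is bounded away from zero on bounded sets, and put $v=\sum_{n\ge0}Q^n\psi$. Then $v$ is finite almost everywhere, and $kv\le(h+\varepsilon)v$ everywhere. Define
$$u(x)=\inf\{v(x'):d(x,x')<\delta\}.$$
This function is positive and upper semicontinuous. It is finite because $m$ has full support. If $d(x,x')<\delta$ and $g$ is $1$-Lipschitz, then $u(g(x))\le v(g(x'))$. Hence
$$ku(x)\le kv(x')\le\big(h(x)+\varepsilon+\delta\operatorname{Lip}h\big)v(x').$$
Taking the infimum over $x'$ gives $ku/u\le h+\varepsilon+\delta\operatorname{Lip}h$. Letting $\delta\to0$ and then $\varepsilon\to0$ proves (6.2).

Let $\nu_i^u$ be the average of the measure $\frac{u(y)}{u(x)}\,\eta\otimes k_i$ and its transpose. The arithmetic–geometric mean inequality gives $\nu_i^u\ge G_i(\eta)$. So (6.2) has two consequences. First, $\Gamma_0(\eta)=\Gamma(\eta)$. Second, there are $u_n$ such that $\nu_i^{u_n}\to G_i(\eta)$ in total variation for every $i$.

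*Step 2: $\widetilde H\le D$.* Here $q$ is bounded. For Borel $v$ lying between two positive constants, Lemma 4.1 gives
$$D(\eta)\ge\eta(q)-\iint\frac{v(y)}{v(x)}\,\eta(dx)r(x,dy).$$
The inequality extends to all Borel $v:S\to(0,\infty)$ by truncation, since the truncated ratios are at most $1\vee(v(y)/v(x))$. For $v=u_n/\sqrt w$, the right side equals $\eta(q)-\sum_i\int s_i\,d\nu_i^{u_n}$, which tends to $\widetilde H(\eta)$.

*Step 3: $I\le\widetilde H$.* Choose $\mu_n\ll m$ with $\mu_n\to\eta$ and $\Gamma(\mu_n)\to\Gamma(\eta)$. Let $M$ bound all the $s_i$. Upper semicontinuity of (6.1), applied with $\sigma=M-s_i$, gives
$$\liminf_n\sum_i\int s_i\,dG_i(\mu_n)\ge\sum_i\int s_i\,dG_i(\eta).$$
Thus $I(\eta)\le\limsup_n\widetilde H(\mu_n)\le\widetilde H(\eta)$. ∎

## 7. On the scope of the hypotheses

### 7.1. Processes satisfying (N)

On the circle, take $q=1$ and symmetric increments with Fourier coefficients $1/\log(e+|n|)$. This sequence is convex in $|n|$ and tends to zero. It therefore comes from a probability density that is a positive combination of the Fejér kernels [13, Theorem I.4.1]. Conditions (N) and (T) hold. No convolution power of the density is square integrable, so the density bound of [8] fails.

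Condition (N) is also strictly weaker than transitivity. Let $S=\{0,1,\dots,\infty\}^2$, with $\pi(i,n)\propto2^{-i}/n!$ on finite pairs. Resample from $\pi$ at rate one. For $i<\infty$ and $1\le n\le\infty$, also jump from $(i,n)$ to $(i+1,n-1)$ at rate $1/(i+1)$, and back at rate $2/(n(i+1))$. Conditions 2.1 and 2.2 hold, and the finite pairs form an absorbing set. The probability of avoiding this set for $j$ jumps is at most $1/(j+1)!$, with equality from $(0,\infty)$. So (N) holds, while (2.1) fails by Remark 2.3.

### 7.2. Gibbs samplers and parallel tempering

Let $S$ be a product of $p$ compact spaces, let $m=\bigotimes m_i$ be a product of probability measures of full support, and let $\pi=wm$ with $w$ positive and continuous. The Gibbs sampler resamples each coordinate at rate one from its conditional law under $\pi$.

Theorem 3.4 applies with the maximum metric. The proposal $k_i$ resamples coordinate $i$ from $m_i$, and $c_i(x,y)=w(y)/\sqrt{w_i(x)w_i(y)}$, where $w_i=k_iw$. Condition (Irr) holds. The uniform LDP therefore holds with rate function
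$$H(\eta)=\sum_{i=1}^p\Big(1-\int A\big(\eta(\cdot\mid x_{-i}),\pi(\cdot\mid x_{-i})\big)^2\,\eta(dx)\Big),\qquad A(\mu,\nu)=\int\sqrt{d\mu\,d\nu}.$$
Here $x_{-i}$ denotes the other coordinates, and $\pi(\cdot\mid x_{-i})$ is the continuous version. In the example of the Introduction, this gives the value $1$.

On $(\mathbb R^n)^p$ with Lebesgue measure, adding a symmetric random increment to one block is a proposal. So is exchanging two blocks. Take each $c_i$ to be a positive multiple of $1\wedge(w(y)/w(x))$. Theorem 3.4 then covers Metropolis-within-Gibbs and parallel tempering for every positive continuous target density. Condition (Irr) holds when each block has increments with a positive density.

### 7.3. Proof of Theorem 3.5

Bryc and Dembo [3] give Doeblin chains without an LDP. The example below is also reversible and Feller, with compact state space and full support.

Let $S$ consist of all finite and infinite binary words. Put two distinct words at distance $2^{-n}$ when their longest common prefix has length $n$. This space is compact. Give each word of finite length $n$ the mass $\pi(x)=e^{-1}2^{-n}/n!$. There are three kinds of jump.

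- Every word is replaced by a sample from $\pi$ at rate $1$.
- A nonempty word loses its first letter at rate $1$.
- A word of finite length $n$ receives a new first letter, each of the two letters at rate $1/(2n+2)$.

Conditions 2.1 and 2.2, full support and the stated bounds are immediate.

Let $U$ be the open and closed set of words beginning with $\ell$ zeros, and put $V=2\cdot1_U$. After conjugation by $\sqrt\pi$, an edge between lengths $n$ and $n+1$ has weight $(2n+2)^{-1/2}$. Each word meets at most three such edges. Hence
$$\kappa:=\|1_Ur\|_{L^2(\pi)\to L^2(\pi)}\le\sqrt{\pi(U)}+3/\sqrt{2\ell}.$$
For $\pi(f^2)=1$, write $f_1=f1_U$ and $f_2=f-f_1$. Then
$$\mathcal E(f)=\mathcal E(f_2)+\pi(qf_1^2)-\pi\big(f_1\,r(f_1+2f_2)\big)\ge\pi(Vf^2)-2\kappa .$$
So $\Lambda(V)\le2\kappa$, which tends to zero as $\ell\to\infty$. For the infinite word $z=000\cdots$, (4.3) gives $I(\delta_z)\ge2$. On the other hand, $r(z,\cdot)=\delta_z+\pi$, so $H(\delta_z)=1$.

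Now fix $\ell$ with $\Lambda(V)\le1/4$. Put $n_j=(j!)^2$ and $T_j=\sqrt{n_jn_{j+1}}$. Let $\omega$ be an infinite word whose letters in positions $n_j+1,\dots,n_{j+1}$ are $0$ for even $j$ and $1$ for odd $j$. Start the process at $\omega$. Until the first resampling time $\tau$, the state is $\omega$ with $\Pi(t)$ letters deleted, where $\Pi$ is a rate one Poisson process independent of $\tau$.

Let $j$ be even. The event $\{\tau>T_j\}$ has probability $e^{-T_j}$. Conditionally on it, $\eta_{T_j}(U)\to1$ in probability. Thus
$$P_{T_j}^V1(\omega)\ge e^{T_j-o(T_j)}.$$

Let $j$ be odd. The event $\{\Pi(T_j)\ge n_{j+1}\}$ has superexponentially small probability in $T_j$. Outside it, the time spent in $U$ before $\tau\wedge T_j$ is at most
$$\zeta=\tau\wedge T_j\wedge\inf\{t:\Pi(t)=n_j\}.$$
For $t\le T_j$,
$$P(\zeta>t)\le e^{-2t}\sum_{i<n_j}\frac{T_j^i}{i!}\le e^{-2t}\Big(\frac{eT_j}{n_j}\Big)^{n_j}=e^{-2t+o(T_j)}.$$
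So $Ee^{2\zeta}=e^{o(T_j)}$. At time $\tau$ the process restarts from $\pi$, independently of its past. By (4.2),
$$P_{T_j}^V1(\omega)\le e^{T_j/4+o(T_j)}.$$

Therefore $T^{-1}\log P_T^V1(\omega)$ has no limit. Since $V$ is continuous, Varadhan's lemma rules out an LDP at $\omega$. ∎

## Appendix

Let $\tau_n$ be the exit time from $S_n$, and put $\psi_n(x)=E_xe^{-\tau_n}$. Nonexplosion gives $\psi_n\downarrow0$ pointwise. We have $\psi_n=1$ outside $S_n$ and $\mathcal L\psi_n=\psi_n$ on $S_n$. Thus $\mathcal L\psi_n\le\psi_n$ everywhere.

### A.1. Proof of Lemma 3.6

Expand $P_t^Vf$ according to the number of jumps. Each term is continuous, by induction, Condition 2.1 and dominated convergence. The remainder after $n$ jumps is bounded by a constant times $P_x(N_t(S)>n)$. This probability is continuous in $x$ and decreases to zero, so by Dini's theorem it converges uniformly on compact sets. Hence $P_t^Vf$ is continuous.

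The backward equation gives $\partial_tz_t=(\mathcal L+V)z_t$, while direct differentiation gives $\partial_tz_t=P_t^VV$. So $\mathcal Lz_t$ is bounded. Since $z_t\ge e^{-t\|V\|_\infty}$, the remaining assertions follow. ∎

### A.2. Proof of Lemma 3.7

Let $\phi$ be bounded, Borel and antisymmetric on $S^2$, vanishing outside some $S_n^2$. Symmetrization gives
$$\int(1-e^\phi)\,d(\eta\otimes r)=\frac12\int_{S_n^2}\big(a+a^*-ae^\phi-a^*e^{-\phi}\big)\,d\rho\le H(\eta).\tag{A.1}$$
Take $\phi=\frac12\log(a^*/a)$ on $S_n^2$, truncated at $\pm n$, with $\phi=0$ where $a=a^*=0$. Monotone convergence shows that the supremum in (A.1) is $H(\eta)$.

By approximation and antisymmetrization, continuous $\phi$ give the same supremum. For such $\phi$, the left side of (A.1) is the $\eta$-integral of a bounded continuous function. Hence $H$ is convex and lower semicontinuous. Only the weak continuity of the kernel was used here.

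Since $H(\theta\pi)=\mathcal E(\sqrt\theta)$, it follows that $H\le I$. The same representation shows that $H$ is subadditive on finite measures. As $H(\eta_s)\le\eta_s(q)$, we get $H\le J$.

To prove $D\le H$, fix $\eta$ and $u\in\mathcal U$. Choose a subsequence such that $\psi=\sum_j\psi_{n_j}$ is finite $\eta$-almost everywhere. Then $r\psi\le(q+1)\psi$, and $q$ is bounded on every sublevel set of $\psi$.

Put $v=u+\varepsilon\psi$ and $B=\{v\le c\}$. Apply (A.1) with $\phi=\log(v(y)/v(x))$ on $B^2$ and $\phi=0$ elsewhere. Since $v(y)>v(x)$ on $B\times B^c$,
$$H(\eta)\ge\int_B\Big(q-\frac{rv}{v}\Big)d\eta\ge\int_B\frac{-\mathcal Lu-\varepsilon\psi}{u+\varepsilon\psi}\,d\eta .$$
The last integrand is bounded in absolute value by $\|V_u\|_\infty+1$. Letting $c\to\infty$ and then $\varepsilon\to0$ gives $H(\eta)\ge\eta(V_u)$. ∎

### A.3. Proof of Lemma 3.8

We first show that if $u$ and $\mathcal Lu$ are bounded Borel functions, then $\mathcal E(u)<\infty$ and
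$$\mathcal E(u,g)=-\pi(g\,\mathcal Lu)\qquad\text{for bounded }g\text{ with }\mathcal E(g)<\infty.\tag{A.2}$$
When $g$ vanishes outside some $S_n$, this identity follows directly from reversibility, for every bounded $u$. With $\chi_n=1-\psi_n$, it gives
$$\mathcal E(\psi_n)=\mathcal E(\chi_n)=\pi(\chi_n\psi_n)\to0.$$
We also have the algebraic identity
$$\mathcal E(\chi u)=\mathcal E(u,\chi^2u)+\frac12\iint u(x)u(y)(\chi(x)-\chi(y))^2\,\pi(dx)r(x,dy).\tag{A.3}$$
Taking $\chi=\chi_n$ and using Fatou's lemma shows that $\mathcal E(u)<\infty$. For $g$ as in (A.2),
$$\mathcal E(g\psi_n)\le\iint\psi_n(x)^2(g(x)-g(y))^2\,\pi(dx)r(x,dy)+2\|g\|_\infty^2\,\mathcal E(\psi_n)\longrightarrow0 .$$
So (A.2) follows from the same identity for $g\chi_n$.

Now let $u\in\mathcal U$. Taking $g=u$ in (A.2) gives $\mathcal E(u)=\pi(V_uu^2)$. For bounded $f$ of finite energy, (A.2) and (A.3) with $\chi=f/u$ give equality in (3.2). Truncation and Fatou's lemma give (3.2) in general.

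It remains to prove the approximation statement. Truncating $\sqrt\theta$ to $[1/n,n]$ does not increase its energy, and the truncations converge in $L^2(\pi)$. So it suffices to approximate a Borel $f$ with values in $[1/n,n]$. Put
$$u=\beta\int_0^\infty e^{-\beta t}P_t^0f\,dt.$$
Then $-\mathcal Lu=\beta(f-u)$, and $u\to f$ boundedly and pointwise as $\beta\to\infty$. If $\mathcal E(f)<\infty$, then (A.2) gives $\mathcal E(u,f-u)=\beta\pi((f-u)^2)\ge0$. Hence $\mathcal E(u)\le\mathcal E(f)$ in all cases.

For fixed $\beta$, the map $f\mapsto u$ is a contraction of $L^2(\pi)$, and $\mathcal E(u)=\beta\pi((f-u)u)$. We may therefore replace $f$ by a continuous function with values in $[1/n,n]$, changing $u$ in $L^2(\pi)$ and $\mathcal E(u)$ by arbitrarily small amounts. The resulting $u$ belongs to $\mathcal U$ by Lemma 3.6. Normalizing it completes the proof. ∎

## References

[1] Basile, G. and Bertini, L. Donsker–Varadhan asymptotics for degenerate jump Markov processes. arXiv:1310.5829.

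[2] Bertini, L., Faggionato, A. and Gabrielli, D. Large deviations of the empirical flow for continuous time Markov chains. arXiv:1210.2004.

[3] Bryc, W. and Dembo, A. (1996). Large deviations and strong mixing. *Ann. Inst. H. Poincaré Probab. Statist.* **32** 549–569.

[4] Daures, L. (2026). Large deviations for non-irreducible Markov chains on Euclidean spaces. arXiv:2604.21663.

[5] Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer.

[6] Deuschel, J.-D. and Stroock, D. W. (1989). *Large Deviations*. Academic Press.

[7] Donsker, M. D. and Varadhan, S. R. S. (1975, 1976). Asymptotic evaluation of certain Markov process expectations for large time. I, III. *Comm. Pure Appl. Math.* **28** 1–47; **29** 389–461.

[8] Dupuis, P. and Liu, Y. (2015). On the large deviation rate function for the empirical measures of reversible jump Markov processes. *Ann. Probab.* **43** 1121–1156.

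[9] Feng, J. and Kurtz, T. G. (2006). *Large Deviations for Stochastic Processes*. Amer. Math. Soc.

[10] Fukushima, M. and Takeda, M. (1984). A transformation of a symmetric Markov process and the Donsker–Varadhan theory. *Osaka J. Math.* **21** 311–326.

[11] Hoeksema, J., Hraivoronska, A. and Tse, O. (2024). Large population limit of interacting population dynamics via generalized gradient structures. arXiv:2406.05894.

[12] Jain, N. and Krylov, N. Large deviations for occupation times of Markov processes with $L_2$ semigroups. arXiv:0707.4469.

[13] Katznelson, Y. (2004). *An Introduction to Harmonic Analysis*, 3rd ed. Cambridge Univ. Press.

[14] Kifer, Y. (1990). Large deviations in dynamical systems and stochastic processes. *Trans. Amer. Math. Soc.* **321** 505–524.

[15] Milinanni, F. and Nyquist, P. A large deviation principle for the empirical measures of Metropolis–Hastings chains. arXiv:2304.02775.

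[16] Phelps, R. R. (1993). *Convex Functions, Monotone Operators and Differentiability*, 2nd ed. Springer.

[17] Wu, L. (2000). Uniformly integrable operators and large deviations for Markov processes. *J. Funct. Anal.* **172** 301–376.
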